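# Spinor residue families to all orders, and the non-existence of long conformally invariant operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischmann and Somberg proved the factorization identities of their spinor residue families for flat metrics, and up to order three for curved metrics. We prove them for all metrics and all orders in which the families are defined. We obtain Juhl-type formulas for all conformal powers of the Dirac operator, and we extend the families of order at most $n$ to arbitrary hypersurfaces of dimension $n$. For even $n$ this range is sharp: no odd power of the Dirac operator of order greater than $n$ has a conformally covariant curved analogue. More generally, no long operator in even dimension has a curved analogue, except the critical power of the Laplacian. This confirms an expectation of Gover and Hirachi.

## 1. Introduction

Let $(M^n,h)$, $n\ge3$, be a semi-Riemannian spin manifold. Let $g_+=r^{-2}\bar g$, with $\bar g=dr^2+h_r$, be an even Poincaré metric in normal form relative to $h$ [FG1]. Let $\Sigma$ be the restriction of the spinor bundle $S(\bar g)$ to $r=0$. We write $\iota^*$ for restriction to $r=0$ and $\nu$ for Clifford multiplication by $\partial_r$, so that $\nu^2=-1$. Throughout, $a=2k+1$, $b$ and $b_i$ denote **positive odd integers**.

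The conformal powers $\mathcal D_a(h)$ of the Dirac operator [HS, GMP] are defined for all $a$ if $n$ is odd, and for $a<n$ if $n$ is even. They satisfy
$$\mathcal D_a(e^{2\omega}h)=e^{-\frac{n+a}2\omega}\,\mathcal D_a(h)\,e^{\frac{n-a}2\omega}.\tag{1.1}$$
They act on $\Sigma$ through the Clifford multiplication $Y\mapsto\nu Y$. Fischmann and Somberg [FS] constructed the residue families
$$D^{res}_N(h;\lambda):\Gamma(S(\bar g))\to\Gamma(\Sigma)\qquad(N\le n\text{ if $n$ is even}).$$
These are polynomial in $\lambda$, and $D_0^{res}=\iota^*$.

### Previous results

To my knowledge, the best previous results are as follows.

* The factorization identities were proved in [FS, §5] for flat $h$, and for general $h$ when $N\le3$. The flat families were studied further in [FØS]. The scalar identities are due to Juhl [J1, J2], with a later proof by Juhl and Ørsted [JØ1].
* Fischmann [F] expressed $\mathcal D_a$ through first-order operators for $a\le5$. Fischmann, Krattenthaler and Somberg [FKS] proved a product formula for Einstein metrics. A holographic deformation of the Dirac operator was asked for in [FS, §8] and remained conjectural in [FKS].
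* For arbitrary hypersurfaces, [FS, §4] constructs a family of order one and suggests that higher-order families exist. For scalar families see [J1, GP, JØ2].
* Eastwood and Slovák [ES] showed that every invariant operator between irreducible bundles on the conformal sphere has a curved analogue, except possibly the *long operators* in even dimension. These join the two ends of a Bernstein–Gelfand–Gelfand (BGG) resolution. The long operator $\Delta^{n/2}$ has a curved analogue [GJMS]. Graham [G1] proved non-existence for $\Delta^3$ in dimension four, and Gover and Hirachi [GH] for all $\Delta^m$ with $m>n/2$. In their introduction, Gover and Hirachi state the expectation that all remaining long operators also have no curved analogue.

### New results

**Theorem A (all factorization identities).** *Let $a\le N$, with $N\le n$ if $n$ is even. For every $h$,*
$$D^{res}_N\big(h;N-\tfrac{n+a}2\big)=\mathcal D_a(h)\,D^{res}_{N-a}\big(h;N-\tfrac{n+a}2\big),\tag{A1}$$
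$$D^{res}_N\big(h;\tfrac{a-n-1}2\big)=(-1)^{N+1}\,\nu\,D^{res}_{N-a}\big(h;-\tfrac{a+n+1}2\big)\,\mathcal D_a(\bar g).\tag{A2}$$

If $n$ is odd and $a>n$, there is no natural operator $\mathcal D_a$ in dimension $n+1$, by Theorem D below. In that case $\mathcal D_a(\bar g)$ means the operator (4.2) given by the Einstein product formula. We prove that it is smooth up to $r=0$.

Identify $S(\bar g)$ with the pull-back of $\Sigma$ by parallel transport along the $r$-lines. Let $\widetilde D_r$ be the Dirac operator of $h_r$, acting on $\Sigma$. Put $w=(\det h_r/\det h)^{1/4}$ and
$$A(r)=w\,\widetilde D_r\,w^{-1}\sim\sum_b r^{b-1}A_b .$$
The $A_b$ have order at most one, and $A_1$ is the Dirac operator. Also put
$$Q_a=\frac{\mathcal D_a(h)}{(-4)^k\,k!^2},\qquad [j]_z=\begin{cases}j&j\text{ even},\\ j+2z&j\text{ odd}.\end{cases}$$

**Theorem B (Juhl-type formulas).** *For every $a$, with $a<n$ if $n$ is even,*
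$$Q_a=\sum\frac{A_{b_m}\cdots A_{b_1}}{\prod_{i=1}^{m-1}[b_1+\dots+b_i]_{-a/2}},\qquad\quad A_a=\sum\frac{Q_{b_m}\cdots Q_{b_1}}{\prod_{i=1}^{m-1}(b_i+b_{i+1})}.$$
*Both sums run over all ordered decompositions $a=b_1+\dots+b_m$ into odd parts.*

Thus $A(r)$ is the holographic deformation of the Dirac operator. For example,
$$\mathcal D_3=A_1^3-4A_3,\qquad \mathcal D_5=A_1^5-8(A_3A_1^2+A_1^2A_3)-4A_1A_3A_1+64A_5 .$$

**Theorem C (arbitrary hypersurfaces).** *Let $M^n$, $n\ge3$, be a cooriented hypersurface in a Riemannian spin manifold $(X,g)$, with induced metric $h$. For $N\le n$ there are natural differential operators $\mathbf D_N(g;\lambda):\Gamma(S(X))\to\Gamma(S(X)|_M)$, polynomial in $\lambda$, such that:*

1. *$\mathbf D_N(e^{2\omega}g;\lambda)\,e^{\lambda\omega}=e^{(\lambda-N)\omega|_M}\,\mathbf D_N(g;\lambda)$ for all $\omega\in C^\infty(X)$ and $\lambda\in\mathbb C$;*
2. *$\mathbf D_N(\bar g;\lambda)=D_N^{res}(h;\lambda)$;*
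3. *(A1) holds for these families, with the intrinsic operators $\mathcal D_a(h)$.*

**Theorem D (non-existence).** *In Riemannian conformal geometry of even dimension $n\ge4$, the only long operator with a curved analogue is $\Delta^{n/2}$ on functions. In particular, for odd $a>n$ there is no natural conformally covariant operator on spinors whose leading term is the $a$-th power of the Dirac operator.*

Consequently, for even $n$, Theorems A and C cannot be extended to $N=n+1$. Indeed, covariance together with (A1) for $a=N=n+1$ would produce an operator excluded by Theorem D. For odd $n$, I do not know whether the bound in Theorem C is optimal.

## 2. A formula for the residue families

Put $E=\operatorname{Ric}(g_+)+ng_+$. For odd $n$ we have $E=O(r^\infty)$, and $h$ determines the Taylor series of $h_r$. For even $n$, the conditions of [FG1] are $E=O(r^{n-2})$ and $\operatorname{tr}_h\iota^*(r^{2-n}E)=0$. They determine $h_r$ modulo $O(r^n)$, and the trace of its $r^n$ coefficient.

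Let $\bar e_\alpha$ be a $\bar g$-orthonormal frame with $\bar e_0=\partial_r$. For even $n$, the components of $E$ in the $g_+$-orthonormal frame $r\bar e_\alpha$ satisfy
$$E=r^n\kappa+O(r^{n+1}),\qquad\kappa\text{ tangential and trace-free}.\tag{2.1}$$
Indeed, the mixed components of $\kappa$ vanish by parity. The contracted Bianchi identity gives $n\kappa_{00}=(2-n)\operatorname{tr}_h\kappa=0$.

The hypersurface formula of [BGM], recalled in [FS, §2], reads
$$D^{\bar g}=\nu\big(\partial_r+w^{-1}\partial_rw-\widetilde D_r\big)=w^{-1}\,\nu\,(\partial_r-A(r))\,w,$$
where $w^{-1}\partial_rw$ is a function. Conjugation by $w$ is the device used in the scalar case in [J2, FG2]. The operator $\widetilde D_r$ is even in $r$, anticommutes with $\nu$, and is formally self-adjoint for the measure $w^2\,dvol_h$. Hence each $A_b$ anticommutes with $\nu$ and is formally self-adjoint for $dvol_h$.

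Put $\gamma=-i\nu$, so that $\gamma^2=1$. Conformal covariance of the Dirac operator gives
$$D^{g_+}=r^{n/2}w^{-1}\,(iK)\,w\,r^{-n/2},\qquad K=\gamma\,\big(r\partial_r-rA(r)\big).\tag{2.2}$$

Define operators $F_j(z)$, rational in $z$, by
$$F_0=1,\qquad [j]_z\,F_j(z)=\sum_{b\le j}A_b\,F_{j-b}(z)\quad(j\ge1).\tag{2.3}$$
Iterating the recursion gives
$$F_j(z)=\sum_{b_1+\dots+b_m=j}\frac{A_{b_m}\cdots A_{b_1}}{\prod_{i=1}^m[b_1+\dots+b_i]_z}.\tag{2.4}$$
Let $F_j^*(z)$ be obtained by reversing every product. For real $z$ this is the formal adjoint. Since $m\equiv j\pmod 2$, both $F_j$ and $F_j^*$ commute with $\gamma$ for even $j$ and anticommute with it for odd $j$.

Suppose $\gamma\psi=\pm\psi$. By (2.3), the series $u=\sum_j r^{z+j}F_j(z)\psi$ solves $Ku=\pm zu$. Hence the solution operators $\mathcal T_j$ of [FS, §2] are given by
$$\sum_j r^j\mathcal T_j(z)=w^{-1}\sum_j r^jF_j(z).$$
In [FS, §3], $\delta_N(z)\varphi$ is the coefficient of $r^N$ in $\big(\sum_j r^j\mathcal T_j^*(z)\big)(w^2\varphi)$. Write $u_m$ for the coefficient of $r^m$ in $u$. Definition 3.1 of [FS] then becomes
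$$\delta_N(z)\varphi=\sum_{j=0}^NF_j^*(z)\,(w\varphi)_{N-j},\qquad D_N^{res}(h;\lambda)=c_N(z)\,\delta_N(z),\tag{2.5}$$
where
$$z=\lambda+\tfrac n2-N,\qquad c_N(z)=\prod_{j=1}^N[j]_z .$$

The operator $\mathcal D_a$ is the obstruction to solving (2.3) at $z=-a/2$, normalized to have leading term $A_1^a$; see [GMP] and [FKS, §5]. The coefficient of $A_1^{a-1}$ in $F_{a-1}(z)$ is $1/c_{a-1}(z)$, and $c_{a-1}(-a/2)=(-4)^kk!^2$. Thus
$$Q_a=\sum_{b\le a}A_b\,F_{a-b}(-a/2),\qquad \mathcal D_a=c_{a-1}(-a/2)\,Q_a.\tag{2.6}$$

## 3. Proof of Theorem B and of (A1)

The first formula of Theorem B follows from (2.4) and (2.6).

It also shows that $Q_a^*=Q_a$. Reversing a decomposition of $a$ replaces each partial sum $j$ by $a-j$, and $[a-j]_{-a/2}=-[j]_{-a/2}$. The number $m-1$ of factors in the denominator is even, so the coefficient is unchanged.

By (2.4), for $j\ge1$ the function $F_j(z)$ vanishes at infinity. Its poles are simple and lie among the points $z=-a/2$ with $a\le j$. Put
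$$G_j=\lim_{z\to-a/2}(2z+a)F_j(z).$$
Then $G_j=0$ for $j<a$, and $G_a=Q_a$. For $j>a$ we have $[j]_{-a/2}G_j=\sum_bA_bG_{j-b}$. Checking the two parities of $j$ gives
$$[j]_{-a/2}=[j-a]_{a/2}.\tag{3.1}$$
So the $G_j$ satisfy the shifted recursion (2.3) at $z=a/2$, and
$$G_j=F_{j-a}(a/2)\,Q_a\qquad(j\ge a).\tag{3.2}$$

The partial fraction expansion of $F_j$, $j\geq1$, is therefore
$$F_j(z)=\sum_{b\le j}\frac{F_{j-b}(b/2)\,Q_b}{2z+b}.$$
Iterating this identity gives
$$F_j(z)=\sum_{b_1+\dots+b_m=j}\frac{Q_{b_m}\cdots Q_{b_1}}{(2z+b_1)(b_1+b_2)\cdots(b_{m-1}+b_m)}.$$
By (2.3), $2zF_a(z)\to A_a$ as $z\to\infty$. This proves the second formula of Theorem B.

Now take adjoints in (3.2) and use (2.5) and (3.1). We obtain
$$\lim_{z\to-a/2}(2z+a)\,\delta_N(z)=Q_a\,\delta_{N-a}(a/2),\qquad \lim_{z\to-a/2}\frac{c_N(z)}{2z+a}=c_{a-1}(-a/2)\,c_{N-a}(a/2).$$
The value $\lambda=N-\frac{n+a}2$ corresponds to $z=-a/2$ in order $N$, and to $z=a/2$ in order $N-a$. The product of the two limits is (A1). ∎

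## 4. Proof of (A2)

Let $\mathcal C_\mu$ be the space of spinors $r^\mu\varphi$ with $\varphi$ smooth up to $r=0$. The operator $K$ preserves $\mathcal C_\mu$ and acts on $\mathcal C_\mu/\mathcal C_{\mu+1}$ as $\mu\gamma$.

Suppose that $2s$ is not an odd integer and that $s-\mu\in\mathbb Z$. For $u\in\mathcal C_\mu$ define the finite sum
$$R_su=\sum_{j\ge0}F_j^*(-s)\,u_{s-j}.$$
Then (2.5) says
$$\delta_N(-s)\varphi=R_s\big(r^{s-N}w\varphi\big).\tag{4.1}$$

**Lemma 1.** $R_sK=s\gamma R_s$.

*Proof.* We have $(Ku)_m=\gamma\big(mu_m-\sum_bA_bu_{m-b}\big)$. Move $\gamma$ to the left and use the adjoint of (2.3). The operator applied to $u_{s-j}$ in $R_sKu$ is then
$$(-1)^j\gamma\Big((s-j)F_j^*+\sum_{b\le j}F^*_{j-b}A_b\Big)=(-1)^j\big(s-j+[j]_{-s}\big)\gamma F_j^*=s\gamma F_j^*.\qquad∎$$

As in the scalar argument of [JØ1], we pass to the Einstein scale. The main theorem of [FKS], for a metric $G$ of dimension $d$ with $\operatorname{Ric}(G)=-(d-1)G$, states that
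$$\mathcal D_a(G)=p_a(D^G),\qquad p_a(x)=x\prod_{j=1}^k(x^2+j^2).$$
In view of (1.1) and (2.2), define
$$B_a=r^{-\frac n2-k-1}\,p_a(D^{g_+})\,r^{\frac n2-k}=w^{-1}r^{-k-1}\,p_a(iK)\,r^{-k}w.\tag{4.2}$$

**Lemma 2.** *$B_a$ is smooth up to $r=0$.*

*Proof.* Since $p_a(iK)=i^a\prod_{j=-k}^k(K-j)$, we must show that this product annihilates $\mathcal C_{-k}/\mathcal C_{k+1}$.

The involution $r^j\psi\mapsto(-1)^jr^j\gamma\psi$ of this quotient commutes with $K$. On its $\pm1$ eigenspace, $K$ preserves the filtration by powers of $r$ and acts on the $j$-th graded piece by the scalar $\pm(-1)^jj$. For $-k\le j\le k$, these scalars run once through the integers in $[-k,k]$. So the product vanishes. ∎

**Lemma 3.** *(A2) holds with $B_a$ in place of $\mathcal D_a(\bar g)$.*

*Proof.* Put $s=N-k$. Both residue families in (A2) have $z=-s$. By (4.1), (4.2) and Lemma 1,
$$\delta_{N-a}(-s)B_a\varphi=R_s\,p_a(iK)\,(r^{-k}w\varphi)=(-1)^k\nu\,s\prod_{j=1}^k(s^2-j^2)\;\delta_N(-s)\varphi .$$
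Here $s\prod_{j=1}^k(s^2-j^2)=N!/(N-a)!$.

For odd $j$ we have $[j]_{-s}=-(2s-j)$. The map $j\mapsto2s-j$ permutes the odd integers in $[s-k,s+k]$, and their number is congruent to $N+k$ modulo $2$. Hence
$$\frac{c_N(-s)}{c_{N-a}(-s)}=\prod_{j=s-k}^{s+k}[j]_{-s}=(-1)^{N+k}\frac{N!}{(N-a)!}.$$
Thus $D^{res}_{N-a}B_a=(-1)^N\nu D_N^{res}$ at the stated parameters. Multiply by $\nu$. ∎

The metric $g_+$ is only asymptotically Einstein, so it remains to compare $B_a$ with the natural operator $\mathcal D_a(\bar g)$.

**Lemma 4.** *Let $Z=\mathcal D_a(g_+)-p_a(D^{g_+})$. If $n$ is even, then $Z\mathcal C_\mu\subset\mathcal C_{\mu+n+1}$. If $n$ is odd and $a\le n$, then $Z\mathcal C_\mu\subset\mathcal C_{\mu+m}$ for every integer $m$.*

*Proof.* Write $G=g_+$. Let $G_y=\sum_j y^{2j}G_{(2j)}$ be the Fefferman–Graham expansion of $G$ itself, in dimension $n+1$. By [FG1, Proposition 3.5], each $G_{(2j)}$ with $1\le j\le k$ is a universal linear combination of contractions of the Ricci tensor and its covariant derivatives. Substitute $\operatorname{Ric}=-nG+E$. Then $G_{(2j)}$ is a universal constant multiple of $G$, plus terms containing a factor $\nabla^lE$.

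The operators $A_b(G)$ are universal expressions in the $G_{(2j)}$, their covariant derivatives, Clifford multiplication and $\nabla$. This follows from the transport equation $\dot e=-\frac12G_y^{-1}\dot G_y\,e$ and the formula for the difference of two Levi-Civita connections.

Dropping the terms that contain $E$ replaces $G_y$ by a spatially constant multiple of $G$. It therefore replaces each $A_b(G)$ by a constant multiple of $D^G$. By Theorem B, $\mathcal D_a(G)$ is a universal polynomial in $D^G$, plus terms containing $E$. Evaluation on a space of constant curvature $-1$ identifies this polynomial as $p_a$.

So $Z\theta$ is a sum of contractions of
$$\nabla^{l_1}E\otimes\dots\otimes\nabla^{l_q}E\otimes\nabla^l\theta,\qquad q\ge1,$$
with Clifford multiplications.

In the frame $r\bar e_\alpha$, the derivative $\nabla_{r\bar e_\alpha}$ equals $r\nabla^{\bar g}_{\bar e_\alpha}$ plus a constant multiple of the algebraic action of $\bar e_\alpha\wedge\partial_r$. Hence, if a tensor-spinor has components $r^\mu(T+O(r))$, its covariant derivative has components $r^\mu(T'+O(r))$. Here $T'(x)$ depends linearly on $T(x)$, equivariantly for the spin group of $T_xM$. Since $E=O(r^\infty)$ for odd $n$, this proves the odd case.

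For even $n$, it follows from (2.1) that
$$Z(r^\mu\varphi)=r^{\mu+n}\big(\zeta(\kappa)\,\iota^*\varphi+O(r)\big),$$
where $\zeta:S^2_0T_x^*M\to\operatorname{End}\Sigma_x$ is linear and equivariant. Every irreducible constituent of $\operatorname{End}\Sigma_x$ occurs in the complexified exterior algebra. The irreducible module $S_0^2$ does not. Hence $\zeta=0$. ∎

By (1.1),
$$\mathcal D_a(\bar g)-B_a=r^{-\frac n2-k-1}\,Z\,r^{\frac n2-k}.$$
By Lemma 4, this maps smooth spinors to $O(r^{n+1-a})$ if $n$ is even, and to $O(r^\infty)$ if $n$ is odd and $a\le n$. The operator $D^{res}_{N-a}$ takes at most $N-a$ normal derivatives, so it annihilates the difference. With Lemma 3, this proves (A2) and completes Theorem A. ∎

We also record the covariance law of [FS, §4] in the form needed below. For $\theta\in\mathcal C_{-\lambda}$, put
$$\mathcal R_N(h;\lambda)\theta=D_N^{res}(h;\lambda)(r^\lambda\theta).$$

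**Lemma 5.** *If the same metric $g_+$ is written in normal form relative to $e^{2\omega}h$, then $\mathcal R_N$ is multiplied by $e^{(\lambda-N)\omega}$.*

*Proof.* The new normal form is again an even Poincaré metric [FG1, Chapter 4]. Its defining function is $e^\omega r+O(r^2)$.

Let $\lambda$ be generic, and put $\mu=-\lambda-\frac n2$ and $s=\mu+N$. The operator $\prod_{j=0}^{N-1}(K^2-(\mu+j)^2)$ maps $\mathcal C_\mu$ into $\mathcal C_s$. On $\mathcal C_s$, the operator $R_s$ takes the leading coefficient. By Lemma 1 and (2.2),
$$\prod_{j=0}^{N-1}\big(-(D^{g_+})^2-(\mu+j)^2\big)\theta=r^{N-\lambda}\big(C\,\mathcal R_N(h;\lambda)\theta+O(r)\big),$$
where $C=c_N(-s)^{-1}\prod_{j=0}^{N-1}(s^2-(\mu+j)^2)\ne0$. The left side depends only on $g_+$ and $\theta$. This proves the claim for generic $\lambda$. It extends to all $\lambda$ by continuity, applied to $\theta=r^{-\lambda}\varphi$ with $\varphi$ fixed. ∎

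## 5. Proof of Theorem C

We identify a collar of $M$ in $X$, canonically to finite order, with the Poincaré collar of $(M,h)$. The identification is an approximately harmonic map. Harmonic map gauges for asymptotically hyperbolic metrics appear in [GL].

Use Fermi coordinates $(x,t)$, $t\ge0$, for $g$. We need the formal solution of the singular Yamabe problem [ACF, G2]. It states that there is a defining function $\sigma=t+O(t^2)$, unique modulo $O(t^{n+2})$, such that
$$\operatorname{Scal}(\sigma^{-2}g)=-n(n+1)+O(t^{n+1}).$$
Its Taylor coefficients through order $n+1$ are natural.

**The gauge.** Call a map $\Phi$ from the collar to $M\times[0,\varepsilon)$ *admissible* if $\Phi(x,t)=(x,t)+O(t^2)$. Equivalently, $\Phi$ is the identity on $M$ and $d\Phi$ is conformal along $M$.

Put $\rho=r\circ\Phi$. Let $\tau$ be the tension field of $\Phi$ for the metrics $\sigma^{-2}g$ and $g_+$, and let $\bar\tau$ be its tension field for $g$ and $\bar g$. The conformal change formulas give
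$$\tau=\sigma^2\bar\tau-(n-1)\,\sigma\,d\Phi(\nabla\sigma)+\frac{\sigma^2}{\rho}\Big(|d\Phi|^2\,\partial_r-2\,d\Phi(\nabla\rho)\Big).\tag{5.1}$$
Gradients and norms here refer to $g$ and $\bar g$. For admissible $\Phi$, the coordinate components of $\tau$ are smooth and vanish at $t=0$. Their coefficient of $t$ is $(-(n-1)+(n+1)-2)\partial_r=0$. So $\tau=O(t^2)$.

Change $\Phi$ by $t^m(Y+f\partial_r)+O(t^{m+1})$, where $m\ge2$ and $Y$ is tangential. Modulo $O(t^{m+1})$, the three terms of (5.1) change by $t^m$ times
$$m(m-1)(Y+f\partial_r),\qquad-(n-1)m\,(Y+f\partial_r),\qquad-2mY-(n-1)f\partial_r-2mf\partial_r+2mf\partial_r+e\,\partial_r,$$
respectively, where $e$ accounts for the variation of $\nabla\rho$. Explicitly, $\nabla\rho$ changes by $mt^{m-1}f\partial_t+O(t^m)$, so $e=-2mf$. The other contributions to the third term come from the variations of $\sigma^2/\rho$, of the factor $d\Phi$ in $d\Phi(\nabla\rho)$, and of $|d\Phi|^2$. The total change of $\tau$ is
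$$t^m\Big(m(m-n-2)\,Y+\big(m(m-n-2)-(n-1)\big)f\,\partial_r\Big)+O(t^{m+1}).$$
Both coefficients are negative for $2\le m\le n+1$. By induction, there is an admissible $\Phi$ with $\tau=O(t^{n+2})$, and it is unique modulo $O(t^{n+2})$.

**The operators.** The orthogonal factor in the polar decomposition of $d\Phi$ depends only on the two conformal classes. It lifts to an isomorphism of spinor bundles which is the identity over $M$. Let $\Theta$ be the resulting push-forward of spinor fields. Define
$$\mathbf D_N(g;\lambda)\varphi=\mathcal R_N(h;\lambda)\,\Theta(\sigma^{-\lambda}\varphi)=D_N^{res}(h;\lambda)\,\Theta\big((\rho/\sigma)^\lambda\varphi\big).\tag{5.2}$$
This is polynomial in $\lambda$, because $\rho/\sigma=1+O(t)$.

**Independence of choices.** Since $N\le n$, the argument of $D_N^{res}$ matters only modulo $O(r^{n+1})$.

Changing $\sigma$ by $O(t^{n+2})$ changes $\tau$ by $O(t^{n+2})$, so the same $\Phi$ can be used. Changing $\sigma$ or $\Phi$ by $O(t^{n+2})$ changes $\rho/\sigma$ and $d\Phi$ by $O(t^{n+1})$. Neither change affects (5.2).

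For even $n$, we may also change $h_r$ by $r^n\eta+O(r^{n+1})$, with $\eta$ trace-free. Modulo $O(r^n)$, the only changes in the Christoffel symbols of $\bar g$ are
$$\delta\Gamma^0_{ij}=-\tfrac n2r^{n-1}\eta_{ij},\qquad\delta\Gamma^i_{0j}=\tfrac n2r^{n-1}\eta^i_j .$$
Their contraction with $\bar g^{-1}$ over the lower indices vanishes to this order. So $\bar\tau$ changes by $O(t^n)$. Also $|d\Phi|^2$ changes by $O(t^{n+1})$. Hence $\tau$ changes by $O(t^{n+2})$, and again the same $\Phi$ can be used.

In radially parallel orthonormal frames, the matrix of $d\Phi$ is $I+O(t)$, and it changes by $\frac12t^n\eta+O(t^{n+1})$. The derivative at $I$ of the orthogonal polar factor vanishes on symmetric matrices. So $\Theta$ changes by $O(t^{n+1})$ in these frames. Finally, (2.5) is unchanged in these frames for $N\le n$.

Thus (5.2) is well defined. It is natural, because all Taylor coefficients involved are given by universal polynomial recursions.

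**The three properties.** For the metric $e^{2\omega}g$ we may use $e^\omega\sigma$, the same $g_+$, and the same $\Phi$. The spinor $\sigma^{-\lambda}\varphi$ is unchanged when $\varphi$ is replaced by $e^{\lambda\omega}\varphi$. So property 1 follows from Lemma 5.

For $g=\bar g$ we may take $\sigma=r$ and $\Phi=\mathrm{id}$, using (2.1) when $n$ is even. This gives property 2.

Property 3 follows from (A1), because both families in (A1) have the same parameter $\lambda$. ∎

## 6. Proof of Theorem D

Let $n\ge4$ be even. As in [GH], we differentiate a hypothetical curved analogue at the flat metric. We then evaluate this derivative on the finite-dimensional module that the BGG complex resolves. The filtration argument is the one familiar from the translation principle [ES].

### 6.1 The flat classification

An irreducible complex bundle is labelled by a highest weight $(\mu_1,\dots,\mu_{n/2})$ of $\operatorname{Spin}(n)$ and a number $d$. Under $g\mapsto e^{2\omega}g$, components in orthonormal frames are multiplied by $e^{-d\omega}$. On $\mathbb R^n$, the Euler field acts on the fibre at $0$ by $d$. The word *invariant* refers to the conformal algebra $\mathfrak g=\mathfrak{so}(n+2,\mathbb C)$ of $\mathbb R^n$.

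Let $\mathbb F$ be a finite-dimensional irreducible $\mathfrak g$-module, with highest weight $(\ell_0,\ell_1,\dots,\ell_{n/2})$. Its BGG resolution is
$$0\to\mathbb F\to\Gamma(V_0)\to\dots\to\Gamma(V_{n-1})\to\Gamma(V_n)\to0 .$$
We use the following parts of the classification of invariant differential operators [BC, ES].

* **(F1)** The bundles $V_0$, $V_{n-1}$ and $V_n$ are irreducible. Their pairs $(d,\mu_1)$ are, respectively,
$$(-\ell_0,\ \ell_1),\qquad(n-1+\ell_1,\ \ell_0+1),\qquad(n+\ell_0,\ \ell_1).$$
* **(F2)** An irreducible bundle with a nonzero invariant operator to $V_n$ is isomorphic to $V_0$, $V_{n-1}$ or $V_n$. The invariant operators $V_0\to V_n$ are the multiples of one nonzero operator $L$, the *long operator*. It has constant coefficients and is homogeneous of order $n+2\ell_0$.
* **(F3)** Every nonzero invariant operator from an irreducible bundle to $V_0$ is a bundle isomorphism.

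A *curved analogue* of $L$ is a natural, conformally invariant operator $L_g:\Gamma(V_0)\to\Gamma(V_n)$ that equals $L$ for the flat metric $g_0$. Natural means given by a universal polynomial formula in the metric and its inverse, the volume form, Clifford multiplication, the Levi-Civita connection and its curvature.

If $\mathbb F$ is trivial, then $L=\Delta^{n/2}$, and a curved analogue exists by [GJMS]. From now on, assume that $\mathbb F$ is nontrivial and that $L_g$ exists.

### 6.2 Linearization

Let $\mathcal S$ be the bundle of trace-free symmetric endomorphisms of $T=T\mathbb R^n$. It has $d=0$ and highest weight $(2,0,\dots,0)$.

For $q\in\Gamma(\mathcal S)$, put $g[q]=g_0(e^q\,\cdot\,,\cdot)$. Identify its bundles with those of $g_0$ through the isometry $e^{-q/2}$. Set
$$\dot L(q)=\frac{d}{d\epsilon}\Big|_{\epsilon=0}L_{g[\epsilon q]} .$$
A local conformal map $\phi$ pulls $g[q]$ back to a conformal multiple of $g[\phi^*q]$, and it respects these identifications. So the bilinear differential operator $(q,\psi)\mapsto\dot L(q)\psi$ is invariant.

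Now let $Y$ be any vector field, with local flow $\phi_\epsilon$. Write the polar decomposition as
$$d\phi_\epsilon=\Omega_\epsilon\,O_\epsilon\,e^{q_\epsilon/2},$$
with $\Omega_\epsilon>0$, $O_\epsilon$ orthogonal and $q_\epsilon\in\Gamma(\mathcal S)$. Then $\phi_\epsilon^*g_0=\Omega_\epsilon^2\,g[q_\epsilon]$. On an irreducible bundle put
$$U_\epsilon\psi=\Omega_\epsilon^{\,d}\;O_\epsilon^{-1}\cdot(\psi\circ\phi_\epsilon),$$
using the spin lift of $O_\epsilon$ near the identity. Naturality and conformal invariance give $L_{g[q_\epsilon]}U_\epsilon=U_\epsilon L$.

Let $\mathcal KY$ and $\mathcal L_Y$ be the derivatives of $q_\epsilon$ and $U_\epsilon$ at $\epsilon=0$. They are the conformal Killing operator and the weighted Kosmann derivative. Differentiating gives
$$\dot L(\mathcal KY)=\mathcal L_YL-L\mathcal L_Y.\tag{6.1}$$
The maps $Y\mapsto\mathcal KY$ and $(Y,\psi)\mapsto\mathcal L_Y\psi$ are invariant, because their construction uses only the conformal structure. For $Y\in\mathfrak g$ we have $\mathcal KY=0$, and $\mathcal L_Y$ is the action of $Y$. We extend all these maps complex-linearly.

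### 6.3 The bundle defined by $\mathbb F$

Translations act nilpotently on $\mathbb F\subset\Gamma(V_0)$, so $\mathbb F$ consists of polynomials. The Euler field acts on the homogeneous part $\mathbb F_j$ of degree $j$ by $j-\ell_0$.

Write the weights of $\mathbb F$ as $(\xi_0,\xi_1,\dots)$, where $\xi_0$ is the eigenvalue of the Euler field and the other entries are weights for $\operatorname{Spin}(n)$. They lie in the convex hull of the Weyl orbit of the highest weight. Hence
$$|\xi_0|\le\ell_0,\qquad|\xi_0|+|\xi_1|\le\ell_0+\ell_1.\tag{6.2}$$
In particular, the elements of $\mathbb F$ have degree at most $2\ell_0$, which is less than the order of $L$. So
$$L\,\mathbb F=0.\tag{6.3}$$

Let $\mathcal F=\mathbb R^n\times\mathbb F$, with the diagonal action of $\mathfrak g$. Let $\mathcal F^j_x$ consist of the elements of $\mathbb F$ that vanish to order at least $j$ at $x$. This defines a finite decreasing filtration by invariant subbundles.

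The quotient $\mathcal F^j/\mathcal F^{j+1}$ has fibre $\mathbb F_j$ at $0$. Special conformal fields raise the degree, so they act trivially on this fibre. The quotient is therefore a direct sum of irreducible bundles with $d=j-\ell_0$.

We use the following observation twice.

**(∗)** Let $W$ be an irreducible bundle, and let $P$ be a nonzero invariant differential operator defined on $\Gamma(W\otimes\mathcal F)=\Gamma(W)\otimes\mathbb F$. Let $j$ be maximal such that $P$ is nonzero on $\Gamma(W\otimes\mathcal F^j)$. Then this restriction descends to a nonzero invariant differential operator on $W\otimes(\mathcal F^j/\mathcal F^{j+1})$. It is nonzero on some irreducible summand.

### 6.4 The contradiction

Consider the invariant linear differential operator
$$\mathcal B:\Gamma(\mathcal S)\otimes\mathbb F\to\Gamma(V_n),\qquad\mathcal B(q\otimes\psi)=\dot L(q)\psi .$$
By (6.2), every irreducible summand of $\mathcal S\otimes(\mathcal F^j/\mathcal F^{j+1})$ satisfies
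$$d=j-\ell_0,\qquad d+\mu_1\le\ell_0+\ell_1+2 .$$
By (F1), both $V_{n-1}$ and $V_n$ have $d+\mu_1=\ell_0+\ell_1+n$. Since $n>2$, neither occurs as such a summand. The bundle $V_0$ can occur only for $j=0$.

By (∗) and (F2), $\mathcal B$ vanishes on sections of $\mathcal S\otimes\mathcal F^1$, and so descends to $\mathcal S\otimes(\mathcal F/\mathcal F^1)$. On an irreducible summand of this bundle, it is a multiple of $L$ if the summand is isomorphic to $V_0$, and zero otherwise. Therefore
$$\mathcal B=L\circ\beta\tag{6.4}$$
for an invariant bundle map $\beta:\mathcal S\otimes\mathcal F\to V_0$, possibly zero.

Define the invariant differential operator
$$\pi:\Gamma(T)\otimes\mathbb F\to\Gamma(V_0),\qquad\pi(Y\otimes\psi)=\mathcal L_Y\psi+\beta(\mathcal KY\otimes\psi).$$
By (6.4), (6.1) and (6.3),
$$L\,\pi(Y\otimes\psi)=L\mathcal L_Y\psi+\dot L(\mathcal KY)\psi=\mathcal L_YL\psi=0 .$$

On $\mathfrak g\otimes\mathbb F$, the map $\pi$ is the action of $\mathfrak g$ on $\mathbb F$. Since $\mathbb F$ is nontrivial, $\pi\ne0$. By (∗) and (F3), $\pi$ induces a bundle isomorphism from a summand of some $T\otimes(\mathcal F^j/\mathcal F^{j+1})$ onto $V_0$. Sections of that summand lift to sections of $T\otimes\mathcal F^j$, so $\pi$ is surjective.

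Now $L\pi=0$ forces $L=0$, a contradiction. This proves the first assertion of Theorem D.

### 6.5 Powers of the Dirac operator

Suppose a natural conformally covariant operator on spinors has leading term $D^a$, with $a>n$ odd. Take its component from positive to negative half-spinors, and let $d$ and $d'$ be the weights of the source and the target.

On flat space, translation and dilation invariance show that this component equals $D^a$ and that $d'=d+a$. Equality of Casimir eigenvalues gives $d(d-n)=d'(d'-n)$, so $d=(n-a)/2$.

The source is therefore $V_0$ for one of the nontrivial modules of highest weight
$$\Big(\frac{a-n}2,\ \frac12,\ \dots,\ \frac12,\ \pm\frac12\Big),$$
and $D^a$, of order $a=n+2\ell_0$, is its long operator. This contradicts the first assertion. ∎
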